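# The complexity of recognizing a fully stable equilibrium of a multi-player game in strategic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a given Nash equilibrium of an $n$-player game in strategic form is fully stable in the sense of Kohlberg and Mertens. We prove that it is undecidable for every $n\ge 3$, even for pure equilibria. Van Damme's strict properness is undecidable already for two players. In contrast, deciding whether a single equilibrium is stable in the ordinary Kohlberg–Mertens sense is $\forall\exists\mathbb R$-complete for every $n\ge3$.

## 1 Introduction

The theory of *strategic stability* of Kohlberg and Mertens [12] asks which equilibria of a finite game survive every small perturbation of the game. They gave three definitions, differing in the perturbations allowed: hyperstability, full stability and stability. For *full stability*, each player's simplex of mixed strategies is replaced by an arbitrary nearby polytope in its interior. For *stability*, the polytope must be given by lower bounds on the probabilities of the pure strategies. Every game has a fully stable set of equilibria, and each such set contains a proper equilibrium [12]. Each set that is stable in Mertens' later, homological sense contains a fully stable set [7]. In this paper we ask whether full stability can be recognized by an algorithm.

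For the best known refinements, recognition is well understood. Blume and Zame [2] showed that perfect and sequential equilibria have first-order definitions over the reals, so Tarski's decision procedure applies to them. Hansen, Miltersen and Sørensen [10] proved that recognizing a trembling hand perfect or proper equilibrium of a three-player game is NP-hard, and Hansen [9] strengthened this to $\exists\mathbb R$-completeness. On the search side, Etessami, Hansen, Miltersen and Sørensen [5] showed that approximating some perfect equilibrium is $\mathsf{FIXP}_a$-complete.

All these upper bounds rely on a perturbation being a point in a space of known, finite dimension. Full stability quantifies over polytopes with arbitrarily many vertices, so Tarski's procedure does not apply. We know of no earlier result on its decidability. Our main result is that no procedure exists.

**Theorem 1.** *For every $n\ge3$ the following problem is undecidable: given an $n$-player game $\Gamma$ with integer payoffs and a pure Nash equilibrium $s$, decide whether $\{s\}$ is a fully stable set of $\Gamma$.*

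The proof shows more: the fully stable instances are not recursively enumerable. So there is no sound and complete system of finite certificates for full stability. Moreover, no computable function of $\Gamma$ bounds the number of vertices of the polytopes that need to be considered, since such a bound would make the definition first-order.

We also classify two neighbouring refinements, in which only lower bounds on probabilities are imposed. A singleton is stable exactly when it is *strictly perfect* in the sense of Okada [13], meaning that all slightly perturbed games have an equilibrium near it. It is *strictly proper*, in the sense of van Damme [4], if these equilibria can be chosen continuously. The two notions are known to differ [15]. Computationally they are far apart.

**Theorem 2.** *For every fixed $n\ge3$, deciding whether a given pure Nash equilibrium of an $n$-player game is strictly perfect is $\forall\exists\mathbb R$-complete.*

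**Theorem 3.** *For every $n\ge2$, it is undecidable whether a given pure Nash equilibrium of an $n$-player game is strictly proper.*

### 1.1 About the proof

We reduce from the problem of extending a map into the 2-sphere, which Čadek, Krčál, Matoušek, Vokřínek and Wagner [3] proved undecidable. The proof of Theorem 1 has three steps.

1. In Section 3 we turn an extension problem on a complex $X$ into a linear map $p$ with values in $\mathbb R^3$. The extension fails to exist exactly when every small continuous map on $X$ agrees with $p$ somewhere. This is a variant of the link between extendability and robust solvability of equations found by Franek and Krčál [6].

2. In Section 4 we build a game. Player 1 encodes a point $z$ near $X$ by small probabilities, and the trembles of Player 3 encode a point $y\in\mathbb R^3$. Player 2 deviates unless $y=p(z)$. The key lemma says that a suitable polytope makes $y$ follow *any* prescribed small continuous function of $z$, up to a small error.

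3. In Section 5 we show the converse: under every polytope, $y$ behaves like a limit of continuous functions of $z$. So the equilibrium survives all restrictions exactly when a coincidence with $p$ cannot be avoided.

Letting a player enforce polynomial constraints is a familiar device [9, 16]. Govindan and Wilson [8] imitate continuous maps by finite perturbations in their work on hyperstability. Theorems 2 and 3 are proved in Section 6. The upper bound in Theorem 2 uses the method of [5], which replaces an infinitesimal by a number obtained through repeated squaring.

## 2 Definitions and Preliminaries

### 2.1 Game-theoretic notions

For a finite set $I$, let $\Delta(I)$ be the simplex of probability vectors on $I$. Its *interior* consists of the vectors with all coordinates positive. We write $|\cdot|$ for the Euclidean norm and measure distances between strategies in $\|\cdot\|_1$. The choice of norm does not affect any definition below.

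In a game $\Gamma$, player $i$ has a finite set $S_i$ of pure strategies. In a mixed profile $x$, she plays $e\in S_i$ with probability $x_i(e)$. We write $U_i(e)$ for her expected payoff from $e$ against $x_{-i}$. We specify games by giving each $U_i(e)$ as a multilinear function of the other players' strategies, with rational coefficients. Scaling makes the payoffs integral.

A *$\delta$-restriction* of $\Gamma$ consists of polytopes $P_i$ in the interior of $\Delta(S_i)$ such that every point of $\Delta(S_i)$ is within distance $\delta$ of $P_i$. An equilibrium of the restriction is a profile $x\in\prod_iP_i$ in which each $x_i$ maximizes player $i$'s payoff over $P_i$.

Following [12], a closed set $E$ of Nash equilibria is *fully stable* if it is minimal with the following property: for every $\epsilon>0$ there is a $\delta>0$ such that every $\delta$-restriction has an equilibrium within $\epsilon$ of $E$. The empty set lacks this property, so minimality is automatic for singletons.

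A *tremble* $\eta$ assigns a positive number to every pure strategy. For small $\eta$, let $\Gamma(\eta)$ be the restriction to the profiles $x\ge\eta$. Such a profile is an equilibrium of $\Gamma(\eta)$ if and only if every strategy $e$ with $x_i(e)>\eta(e)$ is a best response.

An equilibrium $s$ is *strictly perfect* if there are equilibria $x(\eta)$ of $\Gamma(\eta)$, defined for all sufficiently small $\eta$, with $x(\eta)\to s$ as $\eta\to0$. It is *strictly proper* if $x(\eta)$ can in addition be chosen continuous in $\eta$.

Adding a player who has payoff zero and affects nobody changes none of these properties. So each lower bound needs to be proved only for the smallest number of players.

### 2.2 Topological and complexity theoretic notions

We realize a finite simplicial complex $X$ with vertex set $V$ as the set $|X|\subseteq\Delta(V)$ of vectors whose support is a face. If $A$ is a subcomplex, whether a map on $|A|$ extends to $|X|$ depends only on its homotopy class. This is the homotopy extension property.

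**Fact 1** ([3, Theorem 1.1(a)] with $k=2$). *It is undecidable, given finite simplicial complexes $A\subseteq X$ and a simplicial map $f$ from $A$ to the boundary of a tetrahedron, whether $f$ extends continuously to $|X|$.*

The triangulation of the target sphere is immaterial, since every triangulated 2-sphere has a simplicial map of degree $\pm1$ onto the boundary of a tetrahedron. In the reduction of [3], $f$ extends exactly when a given Diophantine system is solvable. Hence the instances with no extension are not recursively enumerable.

**Fact 2** (Boone–Novikov; see [3, Section 1]). *It is undecidable whether a given closed edge path in a finite two-dimensional simplicial complex is null-homotopic.*

The class $\forall\exists\mathbb R$ consists of the problems that reduce in polynomial time to the truth of sentences $\forall y\,\exists z\,\varphi$ over the reals, where $\varphi$ is quantifier-free.

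**Fact 3** (Schaefer and Štefankovič [14], using [11]). *Deciding such sentences remains $\forall\exists\mathbb R$-hard when all variables range over $[-1,1]$ and $\varphi$ is built from non-strict polynomial inequalities using $\wedge$ and $\vee$.*

This is the complementary form of their bounded-closed normal form for the second level of the real hierarchy.

## 3 From extensions to coincidences

Let $Q$ be the tetrahedron with vertices
$$c_1=(1,1,1),\quad c_2=(1,-1,-1),\quad c_3=(-1,1,-1),\quad c_4=(-1,-1,1).$$
The vertices sum to zero and have norm $\sqrt3$. The interior of $Q$ contains the closed ball of radius $1/2$ about the origin. Every point on the boundary of $6Q$ has norm strictly between $3$ and $11$.

Fix an instance $(X,A,f)$ of Fact 1, and regard $f$ as a map to the boundary of $6Q$. Replace $X$ and $A$ by their barycentric subdivisions. Then $f$ is still affine on each face of $A$, with rational values at the vertices. In addition, a face of $X$ whose vertices all lie in $A$ is now a face of $A$. Let $V$ be the set of vertices and $\mathcal F$ the set of faces of $X$.

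Define a linear map $p:\mathbb R^V\to\mathbb R^3$ by sending the unit vector of $v$ to $f(v)$ if $v$ is a vertex of $A$, and to $0$ otherwise. Then $|p(z)|\le11\|z\|_1$.

For $\xi\in|X|$, let $\alpha(\xi)$ be the total weight of $\xi$ on the vertices of $A$. If $\alpha(\xi)>0$, normalizing this part of $\xi$ gives a point $\xi_A\in|A|$, and
$$p(\xi)=\alpha(\xi)f(\xi_A).$$

We also need a fixed neighbourhood of $|X|$. For $F\in\mathcal F$ put $\operatorname{out}_F(z)=\sum_{v\notin F}z_v$, and let
$$\theta=\frac1{400|V|},\qquad N=\{z\in\Delta(V): \operatorname{out}_F(z)\le\theta\text{ for some }F\in\mathcal F\}.$$

**Lemma 1.**

*(a) If $f$ does not extend, then every continuous $g:|X|\to\mathbb R^3$ with $|g|\le3$ satisfies $g(\xi)=p(\xi)$ for some $\xi$.*

*(b) If $f$ extends, there is a continuous $G:N\to\mathbb R^3$ with $|G|\le1/2$ and $|G(z)-p(z)|\ge3/16$ for all $z\in N$.*

*Proof.* (a) Suppose that $p-g$ has no zero. On $|A|$ we have $p=f$ and $|g|<|f|$, so the straight-line homotopy from $p-g$ to $f$ avoids the origin. By the homotopy extension property, $f$ extends to a map $|X|\to\mathbb R^3\setminus\{0\}$. Radial projection onto the boundary of $6Q$ then gives an extension of $f$, a contradiction.

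(b) Let $\bar f$ be an extension. Define $h:|X|\to|X|$ by rescaling the coordinates of $\xi$ at the vertices of $A$ to total weight $\min(1,44\alpha(\xi))$, and the other coordinates to the remaining weight. This map is continuous, and $h(\xi)=\xi_A$ whenever $\alpha(\xi)\ge1/44$. Put
$$g(\xi)=-\frac{\bar f(h(\xi))}{2\,|\bar f(h(\xi))|}.$$
If $|p(\xi)|\le1/4$, then $|g(\xi)-p(\xi)|\ge1/4$, because $|g(\xi)|=1/2$. Otherwise $\alpha(\xi)\ge1/44$. Then $g(\xi)$ is a negative multiple of $f(\xi_A)$ and $p(\xi)$ is a positive multiple, so the same bound holds.

For $z\in N$, let $R(z)$ be the probability vector proportional to $(\max(z_v-\theta,0))_{v\in V}$. If $\operatorname{out}_F(z)\le\theta$, the support of $R(z)$ lies in $F$. Thus $R$ is a continuous map $N\to|X|$. Also $\|R(z)-z\|_1\le2|V|\theta=1/200$, so $|p(R(z))-p(z)|<1/16$. Take $G=g\circ R$. ∎

## 4 Polytopes imitate continuous maps

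We now define the game $\Gamma$. The pure strategies are as follows.

- Player 1 has $\bot$ and the vertices $v\in V$.
- Player 2 has $\bot$, the faces $F\in\mathcal F$, and six *tests* $(k,\pm)$ for $k=1,2,3$.
- Player 3 has $\bot$, strategies $t_1,\dots,t_4$, a strategy $r_v$ for each $v\in V$, and an *alarm* $a$.

From a fully mixed profile $x$ we read off
$$w_1=\sum_vx_1(v),\qquad w_2=\sum_Fx_2(F),\qquad w_3=\sum_jx_3(t_j),$$
$$z_v=\frac{x_1(v)}{w_1},\qquad \mu_F=\frac{x_2(F)}{w_2},\qquad y=y(x_3)=\frac1{w_3}\sum_jx_3(t_j)\,c_j .$$
Thus $z\in\Delta(V)$, $\mu\in\Delta(\mathcal F)$ and $y\in Q$. Put $d(z,\mu)=\sum_F\mu_F\operatorname{out}_F(z)$ and $K=2/\theta$.

All payoffs of Player 1 are zero. The payoffs of Player 2 are
$$U_2(\bot)=U_2(F)=0,\qquad U_2(k,\pm)=\pm\,w_1w_3\,(y-p(z))_k .$$
The payoffs of Player 3 are $U_3(e)=w_1w_2\,\pi_e(z,\mu)$, where
$$\pi_\bot=0,\qquad \pi_{t_j}=-1,\qquad \pi_{r_v}=z_v-2,\qquad \pi_a=K\,d(z,\mu)-1 .$$

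The denominators cancel, so each payoff is bilinear in the strategies of the other two players. Hence these formulas define a game, which is computable from $(X,A,f)$. A player's payoffs all vanish when the other two play $\bot$, so $s=(\bot,\bot,\bot)$ is a Nash equilibrium.

The alarm keeps $z$ near $|X|$. The strategies $r_v$ are never best responses, but their payoffs make $z$ visible to Player 3's polytope. The next lemma exploits this through the usual lifting of nearest-point search to a paraboloid.

**Lemma 2.** *Let $G:N\to\mathbb R^3$ be continuous with $|G|\le1/2$, and let $\delta>0$. There is a polytope $P_3$ in the interior of $\Delta(S_3)$, within distance $\delta$ of every point of $\Delta(S_3)$, with the following property. For all $z\in\Delta(V)$ and $\mu\in\Delta(\mathcal F)$, if $\tau$ maximizes $\langle\pi(z,\mu),\cdot\rangle$ over $P_3$ and $\tau(\bot)\ge1/2$, then*
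$$z\in N\qquad\text{and}\qquad|y(\tau)-G(z)|\le1/8 .$$

*Proof.* By uniform continuity there is a finite set $Z\subseteq N$ such that $|G(\zeta)-G(z)|\le1/16$ whenever $z\in N$ and $\zeta$ is a Euclidean nearest point of $Z$ to $z$. Each $G(\zeta)$ is interior to $Q$, so $G(\zeta)=\sum_jb_j(\zeta)c_j$ for a positive probability vector $b(\zeta)$.

Choose $\kappa>0$ with $\kappa(|V|+4)\le\min(1/10,\delta/2)$, and put $\gamma=\kappa/100$. For $\zeta\in Z$ define a mixed strategy $\tau^\zeta$ by
$$\tau^\zeta(t_j)=\kappa\Bigl(1+\frac{|\zeta|^2}2\Bigr)b_j(\zeta),\qquad \tau^\zeta(r_v)=\kappa(1+\zeta_v),\qquad \tau^\zeta(a)=\kappa ,$$
with the remaining probability on $\bot$. It has mass at most $\kappa(|V|+4)$ outside $\bot$, and $y(\tau^\zeta)=G(\zeta)$. For each pure strategy $e\ne\bot$, let $\tau^e$ play $e$ with probability $1-\gamma$ and uniformly at random otherwise.

Let $P_3$ be the convex hull of all the $\tau^\zeta$ and $\tau^e$. It lies in the interior of the simplex. It is within $\delta$ of every vertex of the simplex, hence of every point.

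Let $\tau$ be as in the statement. All entries of $\pi$ other than $\pi_\bot$ and $\pi_a$ lie in $[-2,-1]$, and $\pi_a\ge-1$. If $\pi_a>1$, then
$$\langle\pi,\tau\rangle\le\pi_a/2<(1-\gamma)\pi_a-2\gamma\le\langle\pi,\tau^a\rangle,$$
contrary to the choice of $\tau$. So $\pi_a\le1$. This means $d(z,\mu)\le\theta$, and therefore $z\in N$.

Write $\tau$ as a convex combination of the generating points. Only maximizers can occur with positive weight. Each $\tau^\zeta$ has value at least $-1/5$, while $\tau^e$ has value at most $-1+2\gamma$ for $e\ne a$. So only $\tau^a$ and points $\tau^\zeta$ occur. Since $\sum_v\zeta_v=1$, we have
$$\langle\pi,\tau^\zeta\rangle=\kappa\Bigl(\langle\zeta,z\rangle-\frac{|\zeta|^2}{2}\Bigr)+C=-\frac\kappa2|\zeta-z|^2+C',$$
where $C$ and $C'$ do not depend on $\zeta$. Hence $\tau^\zeta$ occurs only if $\zeta$ is a nearest point to $z$. These points have total weight at least $1/3$, because $\tau(\bot)\ge1/2$ and $\tau^a(\bot)\le\gamma$.

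Finally, $y(\tau)$ is a convex combination of the corresponding values $G(\zeta)$ and of $y(\tau^a)=0$. The weights are proportional to the masses contributed to $t_1,\dots,t_4$. The points $\tau^\zeta$ together contribute at least $\kappa/3$, and $\tau^a$ contributes at most $\gamma$. Thus
$$|y(\tau)-G(z)|\le\frac1{16}+\frac{3\gamma}{\kappa}\cdot\frac12<\frac18 .\qquad∎$$

## 5 Proof of the main theorem

We show that $\{s\}$ is fully stable if and only if $f$ does not extend. Theorem 1, and the statement about recursive enumerability, then follow from Fact 1 and the remarks after it.

**Suppose that $f$ extends.** Let $G$ be given by Lemma 1(b), and let $\delta>0$. Take $P_3$ from Lemma 2. For $i=1,2$ let $P_i$ consist of the strategies with all probabilities at least $\gamma'$, where $0<\gamma'<1/2$ is small enough to give a $\delta$-restriction.

Assume that this restriction has an equilibrium $x$ with $x_2(\bot)\ge1/2$ and $x_3(\bot)\ge1/2$. The profile is fully mixed, so all $w_i$ are positive and $x_3$ maximizes $\langle\pi(z,\mu),\cdot\rangle$ over $P_3$. By Lemma 2, $z\in N$ and
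$$|y-p(z)|\ge\frac3{16}-\frac18>0 .$$
Some test therefore has positive payoff. So $\bot$ is not a best response for Player 2, and $x_2(\bot)=\gamma'<1/2$, a contradiction. Since $\delta$ was arbitrary, $\{s\}$ is not fully stable.

**Suppose that $f$ does not extend.** Put $\beta=1/(6K)$. For $\xi\in|X|$, let $\mu^0(\xi)\in\Delta(\mathcal F)$ be proportional to $(\max(\beta-\operatorname{out}_F(\xi),0))_{F}$. This is well defined and continuous, since some face contains the support of $\xi$. It satisfies $d(\xi,\mu^0(\xi))\le\beta$.

Obtain $z(\xi)$ from $\xi$, and $\mu(\xi)$ from $\mu^0(\xi)$, by mixing in the uniform distribution with weight $\beta$. As $d$ is bilinear with values in $[0,1]$,
$$d(z(\xi),\mu(\xi))\le3\beta=\frac1{2K}.$$
So all entries of $\pi(\xi):=\pi(z(\xi),\mu(\xi))$ other than $\pi_\bot=0$ lie in $[-2,-1/2]$. Also $|p(z(\xi))-p(\xi)|\le22\beta\le1$.

Let $\epsilon>0$, and fix a small $\omega>0$. Define
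$$x_1(\xi)=(1-\omega)\bot+\omega z(\xi),\qquad x_2(\xi)=(1-2\omega)\bot+\omega\mu(\xi)+\omega u,$$
where $u$ is uniform on the six tests. All probabilities in these strategies are at least some $\rho>0$ that does not depend on $\xi$. Consider any $\delta$-restriction with $\delta<\rho$.

We first check that $x_i(\xi)\in P_i$ for $i=1,2$. Otherwise some vector $c$ satisfies $\langle c,x_i(\xi)\rangle>\max_{P_i}\langle c,\cdot\rangle$. It is not constant, so we may normalize it to have largest entry $0$ and smallest entry $-1$. The left side is then at most $-\rho$. The right side is at least $-\delta$, because $P_i$ comes within $\delta$ of each vertex. This contradicts $\delta<\rho$.

For $\nu>0$, let $\tau_\nu(\xi)$ be the maximizer of $\langle\pi(\xi),\tau\rangle-\nu|\tau|^2$ over $P_3$. It is the Euclidean projection of $\pi(\xi)/(2\nu)$ onto $P_3$, so it is continuous in $\xi$. The function $y$ is continuous on $P_3$, since $P_3$ lies in the interior of the simplex. Hence
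$$g_\nu(\xi)=y(\tau_\nu(\xi))+p(\xi)-p(z(\xi))$$
is continuous, and $|g_\nu|\le\sqrt3+1<3$. By Lemma 1(a) there is a point $\xi_\nu$ with
$$y(\tau_\nu(\xi_\nu))=p(z(\xi_\nu)).$$

Let $(\xi,\tau)$ be a limit point of $(\xi_\nu,\tau_\nu(\xi_\nu))$ as $\nu\to0$. Then $\tau$ maximizes $\langle\pi(\xi),\cdot\rangle$ over $P_3$, and $y(\tau)=p(z(\xi))$. In the profile $(x_1(\xi),x_2(\xi),\tau)$, Player 3 is therefore optimizing, and every pure strategy of Players 1 and 2 has payoff zero. So the profile is an equilibrium of the restriction.

It remains to bound its distance from $s$. The polytope $P_3$ has a point within $\delta$ of $\bot$, so $\langle\pi(\xi),\tau\rangle\ge-2\delta$. It follows that $\tau$ has mass at most $4\delta$ outside $\bot$. Choosing first $\omega$ and then $\delta$ small enough puts the equilibrium within $\epsilon$ of $s$. Thus $\{s\}$ is fully stable. ∎

The second half of the proof uses only that the $P_i$ are compact and convex. So Theorem 1 also holds if arbitrary compact convex sets are allowed in place of polytopes.

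## 6 Strict perfection and strict properness

### 6.1 Proof of Theorem 2

The upper bound rests on the following observation. It is the argument of [5, Section 4], stated for general formulas. Similar eliminations of "for all sufficiently small" quantifiers appear in [14].

**Lemma 3.** *Fix bounds on the degree and on the number of quantifier blocks. There is a polynomial $q$ with the following property. Suppose that a prenex formula of length $L$ within these bounds defines a nonempty set $T\subseteq(0,\infty)$ that is closed under passing to smaller positive numbers. Then $2^{-2^{q(L)}}\in T$.*

*Proof.* Quantifier elimination [1, Theorem 14.16] describes $T$ by sign conditions on univariate integer polynomials whose degrees and coefficient bit sizes are $2^{L^{O(1)}}$. By Cauchy's bound, for a suitable $q$ none of the nonzero polynomials among them has a root in $(0,2^{-2^{q(L)}}]$. So membership in $T$ is constant on this interval, and $T$ meets it. ∎

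**Membership.** Let $\varphi(\epsilon,\delta)$ say that for every tremble $\eta$ with all entries at most $\delta$, the game $\Gamma(\eta)$ has an equilibrium within $\epsilon$ of $s$ in each coordinate. This is a $\forall\exists$ formula of polynomial length and bounded degree.

Let $T$ be the set of $\epsilon>0$ for which no $\delta>0$ satisfies $\varphi(\epsilon,\delta)$. Then $s$ is strictly perfect if and only if $T$ is empty. By Lemma 3, this holds if and only if $\epsilon^*\notin T$, where $\epsilon^*$ is obtained from $1/2$ by polynomially many squarings.

Define $\epsilon^*$ inside the formula by one universally quantified variable for each squaring. Apply Lemma 3 again, to $\{\delta>0:\varphi(\epsilon^*,\delta)\}$. This gives a number $\delta^*$ of the same kind, such that $s$ is strictly perfect if and only if $\varphi(\epsilon^*,\delta^*)$ holds. That is a $\forall\exists$ sentence of polynomial length.

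**Hardness.** Take a sentence as in Fact 3. Write its quantifier-free part as $t\ge0$, where $t$ is a formula over $+,\times,\min,\max$. Introduce an existential variable for each gate; its value has absolute value at most exponential in the length of $t$. A gate $u=\min(u_1,u_2)$ is described by $u\le u_1$, $u\le u_2$ and $(u-u_1)(u-u_2)=0$, and a $\max$ gate similarly. After an affine rescaling of each variable, the sentence takes the form
$$\forall y\in[1,2]^b\ \exists z\in[1,2]^{l-b}:\quad q_k(y,z)\le0\ \text{ for all }k,$$
where the $q_k$ have degree at most two. Choose polynomials $\hat q_k(u,u')$, affine in each argument, with $\hat q_k(u,u)=q_k(u)$.

Players 1 and 2 each have strategies $\bot,0,1,\dots,l$, all with payoff zero. Player 1 also has strategies $d_j,d_j'$ for $j\le b$, with payoff $-1$. For a fully mixed profile put $u_j=x_1(j)/x_1(0)$ and $u_j'=x_2(j)/x_2(0)$.

Player 3 has $\bot$, with payoff zero, and one test for each of the following bilinear payoffs:

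- $x_1(0)x_2(0)\,g$, where $g$ is one of $\pm(u_j-u_j')$, $\,1-u_j$, $\,u_j-2$ and $\hat q_k(u,u')$;
- $\pm\,x_2(0)\bigl[(u_j'-1)(x_1(d_j)+x_1(d_j'))-x_1(d_j)\bigr]$, for $j\le b$.

The profile $s=(\bot,\bot,\bot)$ is a Nash equilibrium. In any equilibrium of $\Gamma(\eta)$, the strategies $d_j,d_j'$ are played at their lower bounds. Put
$$y_j(\eta)=1+\frac{\eta(d_j)}{\eta(d_j)+\eta(d_j')}.$$
With $d_j,d'_j$ at their lower bounds, $\bot$ is a best response for Player 3 exactly when $u=u'=(y(\eta),z)$ for some $z\in[1,2]^{l-b}$ satisfying all $q_k(y(\eta),z)\le0$.

Suppose that the sentence is true. Given $\eta$, choose such a $u$, and let $\omega$ be the largest entry of $\eta$. Put $x_i(0)=\omega$ and $x_i(j)=\omega u_j$ for $i=1,2$. Play all tests and all $d_j,d_j'$ at their lower bounds, and put the remaining probability on $\bot$. This is an equilibrium of $\Gamma(\eta)$, and it tends to $s$ as $\eta\to0$.

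Conversely, suppose that $s$ is strictly perfect. Every $y\in(1,2)^b$ equals $y(\eta)$ for arbitrarily small $\eta$. In an equilibrium near $s$, Player 3 plays $\bot$ above its lower bound, so a suitable $z$ exists for $y$. The set of $y$ having a suitable $z$ is closed, by compactness. So the sentence is true. ∎

### 6.2 Proof of Theorem 3

Take an instance of Fact 2. Attach a triangulated cylinder to the complex, with one end along the given path and the other end a new cycle $C$ on three vertices $a_1,a_2,a_3$. The resulting two-dimensional complex $Y$ deformation retracts to the original one. So the path is null-homotopic if and only if $C$ is null-homotopic in $Y$.

Let $V$ be the vertex set of $Y$. Call a pair $(v,i)\in V\times\{1,2,3\}$ *blocking* unless $v=a_j$ for some $j\ne i$.

Player 1 has strategies $\bot$, $0$, the vertices $v\in V$, and $d_1,d_2,d_3,c$. Her only nonzero payoffs are
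$$U_1(d_i)=-1,\qquad U_1(c)=x_2(d)-\sum_vx_2(v).$$

Write $\rho=\sum_ix_1(d_i)$ and $\ell_v=x_1(v)-x_1(0)$. Player 2 has the following strategies:

- $\bot$, with payoff $0$, and $d$, with payoff $-1$;
- each $v\in V$, with payoff $-\ell_v$;
- for each nonempty $M\subseteq V$ that is not a face, a test with payoff $\rho-\sum_{v\in M}\ell_v$;
- for each blocking pair $(v,i)$, a test with payoff $\rho-6x_1(d_i)-\ell_v$.

The profile $s=(\bot,\bot)$ is a Nash equilibrium. We show that it is strictly proper if and only if $C$ is null-homotopic.

**Suppose that $s$ is strictly proper**, with continuous selection $x(\eta)$. Let $D$ be the triangle of probability vectors $y\in\mathbb R^3$ with all $y_i\ge1/12$. For $y\in D$, define a tremble by $\eta(d_i)=ty_i$ and $\eta(d)=t$, with all other entries equal to $t/(2|V|)$.

Fix $t$ so small that, for all $y\in D$, both players play $\bot$ above its lower bound in $x(\eta)$. Then $\bot$ is a best response for both, so no strategy has positive payoff. The strategies $d_i$ and $d$ are played at their lower bounds, so $\rho=t$.

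Since $U_1(c)\le0$, the nonnegative numbers
$$\phi_v(y)=x_2(v)-\frac{t}{2|V|}$$
have sum at least $t/2$. If $\phi_v(y)>0$, then $v$ is a best response, so $\ell_v=0$. The support of $\phi(y)$ is therefore a face, as otherwise its test would have payoff $t>0$. Normalizing $\phi$ thus gives a continuous map $D\to|Y|$.

On the side $y_i=1/12$ of $D$, the tests force $\ell_v\ge t/2$, and hence $\phi_v=0$, for all blocking pairs $(v,i)$. So this side is mapped into the edge of $C$ opposite $a_i$. The restriction of the map to $\partial D$ is then homotopic, by straight lines within the edges, to a homeomorphism onto $C$. It extends over $D$, so $C$ is null-homotopic.

**Suppose that $C$ is null-homotopic.** We construct a continuous map $\psi:\Delta(\{1,2,3\})\to|Y|$. Where $\min_iy_i\le1/6$, let $\psi(y)$ be the point of $C$ proportional to $\sum_i\max(y_i-1/6,0)\,a_i$. This maps the boundary of the inner triangle $\{\min_iy_i\ge1/6\}$ homeomorphically onto $C$, so it extends over that triangle. By construction, $\psi_v(y)=0$ whenever $(v,i)$ is blocking and $y_i\le1/6$.

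Given a small tremble $\eta$, let $\omega$ be its largest entry. Put $\rho=\sum_i\eta(d_i)$, $\,y_i=\eta(d_i)/\rho$ and $\psi=\psi(y)$, and define
$$x_1(0)=\omega,\qquad x_1(v)=\omega+\rho\max(1-4\psi_v,0),$$
$$x_2(v)=\eta(v)+3\omega\max(4\psi_v-1,0).$$
Play $d_1,d_2,d_3,c,d$ and all tests at their lower bounds, and put the remaining probability on $\bot$. This profile is continuous in $\eta$ and tends to $s$. It is an equilibrium of $\Gamma(\eta)$, for the following reasons.

- Faces have at most three vertices, so some $\psi_v\ge1/3$. Hence $\sum_vx_2(v)\ge\omega\ge\eta(d)$, and $U_1(c)\le0$.
- We have $\ell_v\ge0$ for all $v$, with equality whenever $x_2(v)>\eta(v)$.
- A set $M$ that is not a face contains some $v$ with $\psi_v=0$, and thus with $\ell_v=\rho$. Its test has payoff at most zero.
- For a blocking pair $(v,i)$, either $y_i>1/6$, or $\psi_v=0$ and $\ell_v=\rho$. In both cases the test has payoff at most zero.

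Hence $s$ is strictly proper. ∎

## 7 Conclusion

No algorithm recognizes fully stable equilibria of three-player games, or strictly proper equilibria of two-player games. The ordinary stability of a single equilibrium, by contrast, is complete for the second level of the real hierarchy.

Two questions remain. Our proof of Theorem 1 needs three players, and we do not know whether full stability is decidable for bimatrix games. Also, Theorem 1 concerns recognizing a given set. It does not exclude an algorithm that finds, or approximates, *some* fully stable set of each game.

## References

1. S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
2. L. Blume, W. Zame. The algebraic geometry of perfect and sequential equilibrium. *Econometrica* 62, 1994.
3. M. Čadek, M. Krčál, J. Matoušek, L. Vokřínek, U. Wagner. Extendability of continuous maps is undecidable. *Discrete Comput. Geom.* 51, 2014. arXiv:1302.2370.
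4. E. van Damme. *Stability and Perfection of Nash Equilibria*, 2nd ed. Springer, 1991.
5. K. Etessami, K. A. Hansen, P. B. Miltersen, T. B. Sørensen. The complexity of approximating a trembling hand perfect equilibrium of a multi-player game in strategic form. *SAGT*, 2014.
6. P. Franek, M. Krčál. Robust satisfiability of systems of equations. *J. ACM* 62, 2015. arXiv:1402.0858.
7. S. Govindan. Every stable set contains a fully stable set. *Econometrica* 63, 1995.
8. S. Govindan, R. Wilson. Essential equilibria. *Proc. Natl. Acad. Sci. USA* 102, 2005.
9. K. A. Hansen. The real computational complexity of minmax value and equilibrium refinements in multi-player games. *Theory Comput. Syst.* 63, 2019.
10. K. A. Hansen, P. B. Miltersen, T. B. Sørensen. The computational complexity of trembling hand perfection and other equilibrium refinements. *SAGT*, 2010.
11. P. Jungeblut, L. Kleist, T. Miltzow. The complexity of the Hausdorff distance. *Discrete Comput. Geom.* 71, 2024.
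12. E. Kohlberg, J.-F. Mertens. On the strategic stability of equilibria. *Econometrica* 54, 1986.
13. A. Okada. On stability of perfect equilibrium points. *Int. J. Game Theory* 10, 1981.
14. M. Schaefer, D. Štefankovič. Beyond the existential theory of the reals. *Theory Comput. Syst.* 68, 2024. Corrected version: arXiv:2210.00571.
15. A. J. Vermeulen, M. J. M. Jansen. Are strictly perfect equilibria proper? A counterexample. *J. Optim. Theory Appl.* 90, 1996.
16. G. Vigeral, Y. Viossat. Semi-algebraic sets and equilibria of binary games. *Oper. Res. Lett.* 44, 2016.
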